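\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bd}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
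\newtheorem*{Thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Rem*}{Remark}

\title{A short construction of moduli spaces for\\ decorated tuples of sheaves and for quiver sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schmitt's theorem that semistable decorated tuples of sheaves have a projective moduli space, and of its application to twisted quiver sheaves and their Hitchin map. The parameter space is placed in a Quot scheme of subsheaves of vector bundles over Gieseker's space of tensors. It is then proper over that space by construction, and no degeneration has to be analysed.
\end{abstract}

\section*{Introduction}

Many moduli problems on a projective manifold $X$ concern several sheaves together with a tensor which involves all of them. For a single sheaf, projective moduli spaces were constructed by Schmitt \cite{S1} on curves and by G\'omez and Sols \cite{GS} in every dimension. The main result of Schmitt's paper \cite{S2} extends this to tuples of sheaves. It is Theorem~\ref{main} below, and the purpose of this note is to give a simpler proof of it.

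In \cite{S2}, following Gieseker \cite{Gi}, the sheaves are parameterized as quotients of fixed bundles, and the parameter space is mapped to a projective scheme $Y$ of tensors. A linearization is chosen and tested in one direction, and the remaining steps are referred to \cite{S1} and \cite{GS}. The delicate step in such a construction is properness, because a limit of torsion free quotients may have torsion. Simpson \cite{Si} and G\'omez and Sols carry out invariant theory on sheaves with torsion, using a second large twist, and compare each limit with a torsion free sheaf obtained from a one parameter degeneration. The functorial method of \'Alvarez-C\'onsul and King \cite{AK}, adapted to quiver sheaves in \cite{AC} and \cite{MS}, also needs two twists, and obtains properness from Langton's argument. The stack theoretic method of \cite{HHJ} does not by itself give projectivity.

We avoid this step by building the parameter space over $Y$. A point of $Y$ is a collection of multilinear forms on bundles $\W_v$, and inserting one argument into these forms gives homomorphisms $\W_v\to\B_v$ to other vector bundles. We let $Z$ parameterize the \emph{subsheaves} $\E_v\subset\B_v$ which have the prescribed Hilbert polynomials and contain the images. Then $Z$ is projective over $Y$, and all its sheaves are torsion free. Over a semistable point of $Y$, the sheaves $\E_v$ turn out to be equal to the images. So $Z\to Y$ is a closed immersion over the semistable locus, and the moduli space is a closed subscheme of the quotient of $Y$. No valuative criterion, no second twist, and no descent of quotients along a finite map are needed. Moreover, one summation by parts replaces the weight formulas and the auxiliary character of \cite{S2}.

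The principal application is to a finite quiver $(V,A,t,h)$ with a coherent sheaf $\G_e$ attached to each arrow $e\in A$. A \emph{representation} $(\E,f)$ consists of coherent sheaves $\E_v$, $v\in V$, and homomorphisms $f_e\colon\G_e\otimes\E_{t(e)}\to\E_{h(e)}$. Fix positive integers $\sigma_v$ and polynomials $\chi_v\in\Q[x]$ of degree less than $\dim X$, and put
$$
p(\E):=\frac{\sum_v\bigl(\sigma_vP(\E_v)-\chi_v\rk\E_v\bigr)}{\sum_v\sigma_v\rk\E_v}.
$$
The representation is \emph{(semi)stable} if the $\E_v$ are torsion free and $p(\F)\,(\preceq)\,p(\E)$ for every saturated subrepresentation $\F\neq0,\E$. This is the Gieseker form of the condition of \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{AG}. A direct sum of stable representations with the same $p$ is \emph{polystable}.

\begin{Thm*}[Schmitt]
Fix Hilbert polynomials $P_v$, $v\in V$.

{\rm i)} The functor of semistable representations with $P(\E_v)=P_v$ is corepresented by a quasi-projective scheme $\mathcal D$ whose points are the isomorphism classes of polystable representations. An open subscheme $\mathcal D^{\rm s}$ is a coarse moduli scheme for the stable ones.

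{\rm ii)} The generalized Hitchin map $H\colon\mathcal D\to\mathbb D$, given by the traces along oriented cycles, is a projective morphism to a vector space.
\end{Thm*}

\begin{Rem*}
In \cite{S2}, the $\chi_v$ are rational multiples of a single polynomial. We have no use for this restriction. For other extensions of the range of parameters, see \cite{AC} and \cite{S3}. Our proof includes the steps which \cite{S2} leaves to the reader. It uses no result on decorated sheaves or quiver sheaves, only the general facts stated in the appendix.
\end{Rem*}

\subsection*{Notation}
$X$ is a connected complex projective manifold of dimension $n\ge1$ with function field $K$ and polarization $\Oh_X(1)$ of degree $g$. Passing to a power of $\Oh_X(1)$ merely rescales the variable of all polynomials, so we take $\Oh_X(1)$ very ample. Schemes are of finite type over $\C$, points are closed, and pullbacks are suppressed. We normalize slopes as $\nu(\F):=\deg\F/(g\rk\F)$, so that $\nu(\F(m))=\nu(\F)+m$. The extreme Harder--Narasimhan slopes are $\nu_{\max}$ and $\nu_{\min}$. Polynomials are ordered by their values at large arguments. The signs $(\succeq)$ and $(\ge)$ are strict for ``stable'' and weak for ``semistable''. The bound implicit in ``$l\gg0$'' depends only on the fixed data.

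\subsection*{Acknowledgment of sources}
The space of tensors is due to Gieseker \cite{Gi}, and the recovery of a sheaf from its tensor goes back to him and to Maruyama \cite{Ma}. Lemmas~\ref{bound} and~\ref{compare} are the arguments of Le Potier and Simpson as adapted in \cite{S1} and \cite{GS}. On curves, Beck \cite{Be} uses a linearization of the same shape as ours. The scheme $Z$ is a global substitute for the torsion free limits of \cite{Gi} and \cite[Lemma 1.17]{Si}. Allowing generically surjective maps in order to keep sheaves torsion free is also the idea behind Koll\'ar's quotient husks \cite{Ko}. The passage from quivers to decorations is Schmitt's \cite{S2}, the slope bound for representations is Nitsure's argument \cite{Ni}, and closed orbits are treated as in \cite[Section 4.3]{HL}.

\section{Set-up and statement of the main results}

\subsection{$V$-split sheaves}
Fix a finite set $V$ and the data $P_v,\sigma_v,\chi_v$. Let $r_v$ be the rank determined by $P_v$. Discarding the indices with $P_v=0$, we assume $r_v\ge1$, and we put $r:=\sum r_v$ and $R:=\sum\sigma_vr_v$. A \emph{$V$-split sheaf} is a tuple $\F=(\F_v,v\in V)$ of coherent sheaves. Subsheaves, quotients, and saturations are formed componentwise. We write $\F^\sigma:=\bigoplus_v\F_v^{\oplus\sigma_v}$, and likewise for tuples of vector spaces. We say that $\E$ is \emph{of type $P$} if each $\E_v$ is torsion free with Hilbert polynomial $P_v$. Define
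$$
\kappa_v:=\chi_v+\frac{\sigma_v}{R}\sum_{u\in V}(\sigma_uP_u-\chi_ur_u),
\qquad
\theta(\F):=\sum_{v\in V}\bigl(\kappa_v\rk\F_v-\sigma_vP(\F_v)\bigr).
$$
For $\E$ of type $P$ and $\F$ of positive rank, $\theta(\F)=\rk\F^\sigma\cdot(p(\E)-p(\F))$. The function $\theta$ is additive, vanishes on $\E$, and is negative on non-zero torsion sheaves. The leading term of $\kappa_v$ is $\sigma_vgx^n/n!$. By Riemann--Roch, $\theta(\F)$ has degree less than $n$, and its coefficient of $x^{n-1}$ is
\begin{equation}\label{RR}
-\deg(\F^\sigma)/(n-1)!+\text{(a fixed linear function of the ranks $\rk\F_v$)}.
\end{equation}

A \emph{filtration} $\F_\bullet$ of $\E$ is an increasing sequence of saturated subsheaves $\F_i=(\F_{i,v},v\in V)$, $i\in\Z$, equal to $0$ for small $i$ and to $\E$ for large $i$. Repetitions are allowed and serve as weights. The \emph{length} $|\F_\bullet|$ is the number of indices $i$ with $\F_i\neq0,\E$. A filtration of length zero is \emph{trivial}.

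\subsection{Decorated $V$-split sheaves}
Fix integers $a,b,c\ge0$, a line bundle $\N$ on $X$, and a positive polynomial $\delta\in\Q[x]$ of degree less than $n$. A \emph{decoration} on a $V$-split sheaf $\E$ of type $P$ is a non-zero homomorphism
$$
\tau\colon\bigl((\E^\sigma)^{\otimes a}\bigr)^{\oplus b}\longrightarrow\det(\E^\sigma)^{\otimes c}\otimes\N.
$$
In a \emph{family} over a scheme $S$, the $\E_v$ are $S$-flat, the target of $\tau$ is twisted by a line bundle $\Lambda$ on $S$, and every fibre is a decorated sheaf. Two families are \emph{equivalent} if they are identified by isomorphisms of the $\E_v$ and of $\Lambda$.

\subsubsection*{The semistability condition}
We regard $\tau$ as a collection of $b$ forms in $a$ arguments. For a filtration of $\E$, put
\begin{align}
\mu(\F_\bullet)&:=\frac aR\sum_i i\cdot\rk(\F_i^\sigma/\F_{i-1}^\sigma)
-\min\bigl\{\,i_1+\dots+i_a\ \big|\ \tau(\F^\sigma_{i_1},\dots,\F^\sigma_{i_a})\neq0\,\bigr\},\label{mu}\\
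\Theta(\F_\bullet)&:=\sum_i\theta(\F_i)+\delta\cdot\mu(\F_\bullet).\notag
\end{align}
The number $\mu$ depends only on the restriction of $\tau$ to the generic point of $X$. Both quantities are unchanged by a shift of the indices, and
\begin{equation}\label{lip}
|\mu(\F_\bullet)|\le a\cdot|\F_\bullet|.
\end{equation}
Indeed, if the first non-zero member has index $0$, then both terms in \eqref{mu} lie between $0$ and $a|\F_\bullet|$. We call $(\E,\tau)$ \emph{$\delta$-(semi)stable} if $\Theta(\F_\bullet)\,(\succeq)\,0$ for all non-trivial filtrations.

\begin{Rem}
This is the condition of \cite[Section 1.5]{S2}, where $\N=\Oh_X(m)$ and $\chi_v=\eta_v\delta$. If the $j$-th distinct proper non-zero member of $\F_\bullet$ occurs $R\alpha_j$ times, then $\sum\theta(\F_i)$ and $\mu(\F_\bullet)$ are the quantities $M_{\underline\sigma,\underline\chi}(\E_\bullet,\underline\alpha)$ and $\mu(\E_\bullet,\underline\alpha;\tau)$ defined there. Every rational weight vector $\underline\alpha$ has a positive multiple of this form.
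\end{Rem}

\subsubsection*{The first main result}
By a \emph{projective moduli space} we mean a projective scheme which corepresents the functor of equivalence classes of semistable families and has an open subscheme which is a coarse moduli scheme for the stable families.

\begin{Thm}[{\cite[Theorem 1.5.1]{S2}}]\label{main}
The $\delta$-(semi)stable decorated $V$-split sheaves of type $P$ have a projective moduli space $\mathcal M$.
\end{Thm}

\subsection{Application to quivers}
An \emph{augmented representation} $(\E,f,\eps)$ is a representation of type $P$ together with a number $\eps\in\C$, where $(f,\eps)\neq0$. In a family over $S$, the $f_e$ take values in $\E_{h(e)}\otimes\Lambda$, and $\eps\in H^0(S,\Lambda)$. Equivalence is defined as before. In particular, $(f,\eps)$ may be rescaled.

\subsubsection*{Associated decorations and traces}
Choose $m\ge0$, a non-zero section $\zeta$ of $\Oh_X(m)$, and a surjection from a sum of copies of $\Oh_X(-m)$ onto each $\G_e$. Then $f$ is recorded by a finite list of homomorphisms $\E_{t(e)}\to\E_{h(e)}(m)$. Letting them act on the first copies of the $\E_v$ in $\E^\sigma$, and by zero on the other copies, we obtain
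$$
\phi_1,\dots,\phi_k\colon\E^\sigma\longrightarrow\E^\sigma(m).
$$
Put $\phi_0:=\eps\zeta\cdot{\rm id}$. A subsheaf $\F\subset\E$ is a subrepresentation if and only if $\phi_j(\F^\sigma)\subset\F^\sigma(m)$ for all $j$. The \emph{associated decoration} has $(a,b,c,\N)=(R,k+1,1,\Oh_X(m))$ and components
$$
\tau_j(x_1,\dots,x_R):=\phi_j(x_1)\wedge x_2\wedge\dots\wedge x_R,\qquad j=0,\dots,k.
$$
We call $(\E,f,\eps)$ \emph{$\delta$-(semi)stable} if $(\E,\tau)$ is so. For this decoration,
\begin{equation}\label{shift}
\mu(\F_\bullet)=\min\bigl\{\,d\in\Z\ \big|\ \phi_j(\F_i^\sigma)\subset\F^\sigma_{i+d}(m)\text{ for all $i$ and $j=0,\dots,k$}\,\bigr\}.
\end{equation}
To see this, take a $K$-basis of the generic fibre of $\E^\sigma$ adapted to the filtration, the $s$-th vector first appearing at the index $\gamma_s$. The non-zero values of $\tau_j$ on basis vectors correspond to the non-zero entries $(s',s)$ of the matrix of $\phi_j$, and the indices of the arguments then add up to $\gamma_1+\dots+\gamma_R+\gamma_s-\gamma_{s'}$. Hence $\mu$ is the largest of these differences $\gamma_{s'}-\gamma_s$. Formula \eqref{shift} is the usual weight of a tuple of endomorphisms. So the stability condition is independent of our choices and agrees with that of \cite[Section 1.6]{S2}.

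A product of $d$ of the maps $\phi_1,\dots,\phi_k$ has a trace in $H^0(\Oh_X(dm))$, by \ref{fam}~iii). This trace is zero unless the product follows an oriented cycle. We collect the traces with $d\le r^2+1$ in a vector
$$
\tr(f)\in\mathbb D:=\bigoplus_{d=1}^{r^2+1}H^0(\Oh_X(dm))^{\oplus k^d}.
$$
Let $\mathbb H$ be the weighted projective space of $\C\oplus\mathbb D$, where $\C$ has weight $1$ and the $d$-th summand of $\mathbb D$ has weight $d$.

\subsubsection*{The second main result}
\begin{Thm}[{\cite[Theorems 1.6.1, 1.7.1, 1.7.2]{S2}}]\label{quiver}
{\rm i)} For every $\delta$, the $\delta$-(semi)stable augmented representations have a projective moduli space $\mathcal R$.

If the coefficient of $x^{n-1}$ in $\delta$ is large enough, the $\chi_v$ being fixed, then the following hold as well.

{\rm ii)} $(\E,f,\eps)$ is $\delta$-(semi)stable if and only if $(\E,f)$ is (semi)stable and $(\eps,\tr(f))\neq0$.

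{\rm iii)} The rule $(\E,f,\eps)\mapsto[\eps:\tr(f)]$ defines a morphism $\mathcal R\to\mathbb H$.

{\rm iv)} The points of $\mathcal R$ are the equivalence classes of $\delta$-semistable triples with $(\E,f)$ polystable. Every $\delta$-semistable triple has the same image as the graded object of a Jordan--H\"older filtration.
\end{Thm}

This implies the theorem of the introduction. The chart $\eps\neq0$ of $\mathbb H$ is $\mathbb D$. Let $\mathcal D\subset\mathcal R$ be its preimage. Then $\mathcal D\to\mathbb D$ is projective by base change. A nowhere vanishing $\eps$ trivializes $\Lambda$, so families mapping to $\mathcal D$ are just families of semistable representations up to isomorphism. Since $\mathcal R$ will be a good quotient, and good quotients restrict to open subsets of the target, $\mathcal D$ corepresents their functor and has the asserted stable locus.

\section{The proofs}

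\subsection{Proof of Theorem~\ref{main}}

\subsubsection*{Counting sections}
Let $\psi$ be the function in the Le Potier--Simpson estimate \ref{bdd}~i). Since $\sigma_v\psi$ and $\kappa_v$ have the same leading term, we can fix a constant $C$ with
\begin{equation}\label{C}
0<\sigma_v\psi(l-C)<\kappa_v(l)-a\delta(l)\qquad\text{for all $v\in V$ and $l\gg0$.}
\end{equation}
Let $\Bd$ be the set of $\E$ of type $P$ with $\nu_{\min}(\E_v)>-C$ for all $v$. It is bounded by \ref{bdd}~ii). We always take $l$ so large that $\delta(l)>0$, that \eqref{C} holds, and that $\E_v(l)$ is globally generated and has no higher cohomology for $\E\in\Bd$.

\begin{Lem}\label{bound}
Let $\E$ be of type $P$, and let $\QQ_v$ be the Harder--Narasimhan quotient of $\E_v$ of minimal slope. If
\begin{equation}\label{quot}
\sigma_vh^0(\QQ_v(l))\ge\kappa_v(l)\rk\QQ_v-a\delta(l)\qquad\text{for all }v,
\end{equation}
then $\E\in\Bd$. If $(\E,\tau)$ is $\delta$-semistable, then $\E\in\Bd$.
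\end{Lem}

\begin{proof}
By \ref{bdd}~i), \eqref{quot}, and \eqref{C}, we have $\psi(l+\nu(\QQ_v))>\psi(l-C)$, so $\nu(\QQ_v)>-C$. In the semistable case, test the filtration $0\subset\ker(\E\to\QQ_v)\subset\E$. By \eqref{lip}, this gives $\sigma_vP(\QQ_v)-\kappa_v\rk\QQ_v+a\delta\succeq0$, so \eqref{quot} holds for some large $l$.
\end{proof}

For $\E\in\Bd$, define
$$
\theta_l(\F):=\sum_v\bigl(\kappa_v(l)\rk\F_v-\sigma_vh^0(\F_v(l))\bigr),
\qquad
\Theta_l(\F_\bullet):=\sum_i\theta_l(\F_i)+\delta(l)\mu(\F_\bullet).
$$

\begin{Lem}\label{compare}
For $l\gg0$, the following holds for all $(\E,\tau)$ with $\E\in\Bd$. If $(\E,\tau)$ is $\delta$-(semi)stable, then $\Theta_l(\F_\bullet)\,(\ge)\,0$ for all non-trivial filtrations. Otherwise, this inequality fails for a non-trivial filtration in which all $\F_{i,v}(l)$ are globally generated.
\end{Lem}

\begin{proof}
We first bound the length of the filtrations to be tested. Fix a flag $0\subsetneq\HH_1\subsetneq\dots\subsetneq\HH_{s+1}=\E$ of saturated subsheaves, so that $s<r$. For $\alpha\in\Z_{\ge0}^s$, consider the filtration starting at the index $0$ in which $\HH_j$ occurs $\alpha_j$ times, and put $\gamma_j:=\alpha_1+\dots+\alpha_{j-1}$. The minimum in \eqref{mu} is the least sum $\gamma_{j_1}+\dots+\gamma_{j_a}$ with $\tau(\HH_{j_1}^\sigma,\dots,\HH_{j_a}^\sigma)\neq0$. All other terms of $\Theta$ and $\Theta_l$ are linear in $\alpha$. Divide $\Q^s_{\ge0}$ into cones by all the hyperplanes on which two sums of $a$ of the $\gamma_j$ agree. Then $\Theta$ and $\Theta_l$ are linear on each cone, and the cones depend only on $s$ and $a$. Choose finitely many integral generators for each cone, and let $N$ bound their coordinate sums. Each of the inequalities $\Theta\,(\succeq)\,0$ and $\Theta_l\,(\ge)\,0$ holds for all non-trivial filtrations as soon as it holds for those of length at most $N$.

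It now suffices to show, for $|\F_\bullet|\le N$, that $\Theta$ and $\Theta_l$ have the same sign, and that the $\F_{i,v}(l)$ are globally generated unless this sign is positive. Let $C_1$ bound $\nu_{\max}(\E_v)$ on $\Bd$. Applying \ref{bdd}~i) to the Harder--Narasimhan factors of a non-zero $\F_v\subset\E_v$ gives
$$
h^0(\F_v(l))\le(\rk\F_v-1)\,\psi(l+C_1)+\psi(l+\nu(\F_v)).
$$
Choose $C_2\ge0$ with $\kappa_v(l)-\sigma_v\psi(l+C_1)\ge-C_2l^{n-1}$ for all $v$ and $l\gg0$. If some $\F_{i,v}$ has slope less than $-D$, where $D\ge-C_1$, then
$$
\Theta_l(\F_\bullet)\ge\psi(l+C_1)-\psi(l-D)-N\bigl(rC_2l^{n-1}+a\delta(l)\bigr).
$$
The difference of the first two terms is $g(C_1+D)l^{n-1}/(n-1)!$ plus terms of lower order. Fix $D$ so large that the right hand side is positive for $l\gg0$. For these filtrations, $\Theta_l>0$. Also $\Theta\succ0$, because $\Theta(l)$ eventually equals $\Theta_l$ for any single filtration.

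In the remaining filtrations, all non-zero $\F_{i,v}$ have slope at least $-D$, so they form a bounded set by \ref{bdd}~iii). For $l\gg0$, the $\F_{i,v}(l)$ are therefore globally generated, and $\Theta_l=\Theta(l)$. Only finitely many polynomials $\Theta$ occur, since $R\mu\in\Z$ and $|\mu|\le aN$. Hence $\Theta(l)$ has the sign of $\Theta$ for $l\gg0$.
\end{proof}

\subsubsection*{The space of tensors}
Fix such an $l$, and put $W_v:=\C^{P_v(l)}$ and $\W_v:=W_v\otimes\Oh_X(-l)$. Let $J_v$ be the union of the finitely many components of $\Pic(X)$ which contain $\det\E_v$ for some $\E\in\Bd$, and let $J:=\prod J_v$. Consider the following data over a scheme $S$, up to isomorphism: line bundles $\EL_v$ on $S\times X$ with fibres in $J_v$, a line bundle $\Lambda$ on $S$, and homomorphisms
$$
T_v\colon\textstyle\bigwedge^{r_v}\W_v\longrightarrow\EL_v,
\qquad
\Phi\colon\bigl((\W^\sigma)^{\otimes a}\bigr)^{\oplus b}\longrightarrow\EL:=\bigotimes_v\EL_v^{\otimes c\sigma_v}\otimes\N\otimes\Lambda,
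$$
each of them non-zero on every fibre.

Each $\EL_v$ is the pullback of a Poincar\'e bundle, twisted by a line bundle on $S$. By \ref{fam}~i), these data are therefore represented by a fibre product $Y$ over $J$ of schemes ${\rm Proj}\,{\rm Sym}(M\otimes\mathcal C)$. Here $M$ runs through the spaces $\bigwedge^{r_v}W_v$ and $((W^\sigma)^{\otimes a})^{\oplus b}$, and each $\mathcal C$ is a coherent sheaf on $J$. Writing each $\mathcal C$ as a quotient of a sum of $q$ copies of a line bundle gives a closed embedding
$$
Y\subset J\times\prod_v\PP\Bigl(\Hom\bigl(\textstyle\bigwedge^{r_v}W_v,\C^q\bigr)\Bigr)
\times\PP\Bigl(\Hom\bigl(((W^\sigma)^{\otimes a})^{\oplus b},\C^q\bigr)\Bigr),
$$
where $\PP$ denotes the space of lines. On points, it regards $T_v$ and $\Phi$ as forms on $W$ with values in $H^0(\EL_v(r_vl))$ and $H^0(\EL(al))$, and injects these spaces into $\C^q$.

The embedding is equivariant for $\Gamma:=\prod\GL(W_v)$, and the scalars $\C^*\subset\Gamma$ act trivially. Let $G$ be the identity component of $\Gamma\cap\SL(W^\sigma)$, so that $\Gamma=G\cdot\C^*$. We use the natural linearization of $G$ in the product of an ample bundle on $J$ with a multiple of
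$$
\Oh\bigl(\beta_v,v\in V;\ \delta(l)\bigr),\qquad\beta_v:=\kappa_v(l)-\frac{a\sigma_v}{R}\,\delta(l).
$$
It is ample by \eqref{C}.

\subsubsection*{The parameter space}
A local section of $\W_v$ can be inserted as the first argument of $T_v$. It can also be inserted into any of the $a$ arguments of any of the $b$ components of $\Phi$, through any of the $\sigma_v$ copies of $\W_v$ in $\W^\sigma$. Together these insertions define a homomorphism of vector bundles on $Y\times X$,
$$
\iota_v\colon\W_v\longrightarrow\B_v:=\sHom\bigl(\textstyle\bigwedge^{r_v-1}\W_v,\EL_v\bigr)\oplus\sHom\bigl((\W^\sigma)^{\otimes(a-1)},\EL\bigr)^{\oplus ab\sigma_v}.
$$
The second summand is absent if $a=0$. By right exactness of tensor and exterior powers, the following holds after any base change.
\begin{itemize}
\item[$(*)$] The forms $T_v$ and $\Phi$ descend to given quotients of the $\W_v$ if and only if the $\iota_v$ factor through these quotients.
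\end{itemize}

Take the relative Quot scheme over $Y$ which parameterizes tuples of subsheaves $\E_v\subset\B_v$ with flat quotients and with $P(\E_v)=P_v$. Let $Z$ be its closed subscheme on which all the maps $\W_v\to\B_v/\E_v$ vanish. Then \emph{$Z$ is projective over $Y$, and at each of its points, $\E$ is of type $P$}, since subsheaves of vector bundles are torsion free. We make two observations about the maps $\iota_v\colon\W_v\to\E_v$.

(a) At every point of $Z$, they are generically surjective. Indeed, by $(*)$ the image of $\iota_v$ carries a non-zero alternating $r_v$-form with values in a line bundle, so its rank is at least $r_v$. Hence $T_v$ induces a volume form on the generic fibre of $\E_v$, and $\Phi$ induces a non-zero form $\tau$ on the generic fibre of $\E^\sigma$. In particular, $\mu(\F_\bullet)$ is defined.

(b) If they are surjective over a $Z$-scheme $S$, then we obtain a family $(\E,\tau)$ of decorated sheaves over $S$. Indeed, by $(*)$ and \ref{fam}~iii), $T_v$ induces a map $\det\E_v\to\EL_v$. On each fibre, this is a non-zero map between line bundles of equal degree, so it is an isomorphism. By $(*)$, the form $\Phi$ now descends to a decoration.

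\subsubsection*{The weight computation}
Fix a point $z\in Z$ with image $y\in Y$. Let $U_\bullet$ be a filtration of $W$ by tuples of subspaces, indexed by $\Z$ as before. Let $\F_i\subset\E$ be the saturation of the image of $U_i\otimes\Oh_X(-l)$. By (a), $\F_\bullet$ is a filtration of $\E$. Put
$$
w(U_\bullet):=\sum_i\vartheta_i+\delta(l)\mu(\F_\bullet),
\qquad
\vartheta_i:=\sum_v\bigl(\kappa_v(l)\rk\F_{i,v}-\sigma_v\dim U_{i,v}\bigr).
$$
Almost all $\vartheta_i$ vanish, because $\theta(\E)=0$.

\begin{Lem}\label{weight}
The point $y$ is (semi)stable if and only if $w(U_\bullet)\,(\ge)\,0$ for all non-trivial $U_\bullet$.
\end{Lem}

\begin{proof}
Let $\lambda$ be a one parameter subgroup of $G$, and let $U_i$ be the sum of its eigenspaces of weight at most $i$. The Hilbert--Mumford weight of a multilinear form is minus the least sum $i_1+i_2+\cdots$ such that the form is non-zero on $U_{i_1},U_{i_2},\dots$. For $\Phi$, this least sum is the minimum in \eqref{mu}. For $T_v$, it is $\sum_ii\rk(\F_{i,v}/\F_{i-1,v})$. Indeed, $T_v$ is non-zero precisely on the tuples which give a basis of the generic fibre of $\E_v$. Such a tuple has at most $\rk\F_{i,v}$ members in $U_{i,v}$, and for some tuple equality holds for all $i$. So, up to a positive factor, the weight of $y$ is
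$$
-\sum_v\kappa_v(l)\sum_ii\rk(\F_{i,v}/\F_{i-1,v})+\delta(l)\mu(\F_\bullet).
$$
Add $\sum_ii\dim(U^\sigma_i/U^\sigma_{i-1})$, which is zero as $\lambda$ lies in $\SL(W^\sigma)$. The first term becomes $-\sum_ii(\vartheta_i-\vartheta_{i-1})=\sum_i\vartheta_i$. Thus the weight is $w(U_\bullet)$.

Conversely, any $U_\bullet$ comes from such a $\lambda$ after each member is repeated $\dim W^\sigma$ times and the indices are shifted. This multiplies $w$ by $\dim W^\sigma$. Now apply \ref{git}.
\end{proof}

\begin{Prop}\label{key}
The point $y$ is (semi)stable if and only if $\E\in\Bd$, the maps $W_v\to H^0(\E_v(l))$ are bijective, and the decorated sheaf $(\E,\tau)$ then given by {\rm(b)} is $\delta$-(semi)stable.
\end{Prop}

\begin{proof}
Let $y$ be semistable. We test filtrations $0\subset U\subset W$. For $U:=\ker(W\to H^0(\E(l)))$, the filtration $\F_\bullet$ is trivial and $w=-\dim U^\sigma$. Hence $U=0$. For $U:=\ker(W\to H^0(\QQ_v(l)))$, the sheaf generated by $U$ lies in $\ker(\E\to\QQ_v)$, so
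$$
0\le w\le\sigma_vh^0(\QQ_v(l))-\kappa_v(l)\rk\QQ_v+a\delta(l).
$$
By Lemma~\ref{bound}, $\E\in\Bd$. Therefore $h^0(\E_v(l))=\dim W_v$, and the injections $W_v\to H^0(\E_v(l))$ are bijective.

For both implications, we may thus assume $\E\in\Bd$ and $W=H^0(\E(l))$. Then $U_i\subset H^0(\F_i(l))$, and
$$
w(U_\bullet)=\Theta_l(\F_\bullet)+\sum_i\dim\bigl(H^0(\F_i(l))/U_i\bigr)^\sigma.
$$
Let $(\E,\tau)$ be $\delta$-(semi)stable and $U_\bullet$ non-trivial. If $\F_\bullet$ is non-trivial, then $w\,(\ge)\,0$ by Lemma~\ref{compare}. If $\F_\bullet$ is trivial, then $\Theta_l=0$ and the sum is positive. If $(\E,\tau)$ is not $\delta$-(semi)stable, take the filtration $\F_\bullet$ provided by Lemma~\ref{compare} and put $U_i:=H^0(\F_i(l))$. Then $U_\bullet$ generates $\F_\bullet$, and $w(U_\bullet)=\Theta_l(\F_\bullet)$ violates the inequality of Lemma~\ref{weight}.
\end{proof}

\subsubsection*{The quotient}
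Let $Z^{\rm ss}\subset Z$ be the preimage of $Y^{\rm ss}$. By Proposition~\ref{key}, the maps $\W_v\to\E_v$ are surjective over $Z^{\rm ss}$, and so they are after every base change. An $S$-valued point of $Z^{\rm ss}$ is therefore determined by its image in $Y$, namely by $\E_v={\rm im}(\iota_v)$. Thus $Z^{\rm ss}\to Y^{\rm ss}$ is a proper monomorphism, that is, a \emph{closed immersion}.

A \emph{framing} of a $\delta$-semistable family over $S$ is a tuple of isomorphisms $W_v\otimes\Oh_S\cong\pi_{S*}\E_v(l)$. By Lemma~\ref{bound} and cohomology and base change, framings exist locally on $S$. By (b) and Proposition~\ref{key}, $Z^{\rm ss}$ carries a framed $\delta$-semistable family.

Conversely, a framed family gives surjections $\W_v\to\E_v$. Put $\EL_v:=\det\E_v$, and let $T_v$ and $\Phi$ be the pullbacks of $\bigwedge^{r_v}\E_v\to\det\E_v$ and $\tau$. By $(*)$, $\iota_v$ factors through a map $\E_v\to\B_v$. On each fibre, this map is generically injective, because contraction with a volume form is injective. It is then injective on each fibre, because the fibres of $\E_v$ are torsion free. By \ref{fam}~ii), we obtain a morphism $S\to Z$, which lands in $Z^{\rm ss}$ by Proposition~\ref{key}. The two constructions are mutually inverse. Hence $Z^{\rm ss}$ represents the functor of framed $\delta$-semistable families. It is invariant under $\Gamma$, which acts by changing the framing.

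By \ref{git}, there is a good quotient
$$
\mathcal M:=Z^{\rm ss}/\!\!/G\ \subset\ Y^{\rm ss}/\!\!/G.
$$
It is closed, hence projective, and an open subscheme of it is a geometric quotient of the stable locus. As scalars act trivially, these are also quotients by $\Gamma$. Two framings of a family differ by a morphism to $\Gamma$. So local framings give morphisms to $\mathcal M$ which glue, and $\Gamma$-orbits are equivalence classes. A natural transformation from the moduli functor to a scheme yields an invariant morphism on $Z^{\rm ss}$, and so factors uniquely through $\mathcal M$. The same argument applies to the stable locus. \qed

\subsection{Proof of Theorem~\ref{quiver}}

\subsubsection*{The moduli space}
Form $Z^{\rm ss}$ for the type of the associated decorations. By \ref{fam}~i), there are coherent sheaves $\mathcal C_1$ and $\mathcal C_2$ on $Z^{\rm ss}$ such that, after any base change, the linear forms on $\mathcal C_1$ are the pairs $(f,\eps)$ on $(\E,\Lambda)$, and the linear forms on $\mathcal C_2$ are the homomorphisms $\tau$. The map $(f,\eps)\mapsto\tau$ is linear and commutes with base change, so it comes from a homomorphism $u\colon\mathcal C_2\to\mathcal C_1$. At each point, $\tau$ determines the $\phi_j$ generically, and hence determines $(f,\eps)$. By Nakayama's lemma, $u$ is surjective.

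Let $Z'\subset Z^{\rm ss}$ be the closed subscheme on which the universal $\tau$ vanishes on $\ker u$. It represents the framed families of $\delta$-semistable augmented representations. As before, $\mathcal R:=Z'/\!\!/G\subset\mathcal M$ is their projective moduli space. This proves i).

\subsubsection*{Large values of $\delta$}
We first choose the bound for $\delta$. Let $(\E,f)$ be a semistable representation of type $P$. The Harder--Narasimhan filtration of $\E^\sigma$ has the form $\HH_1^\sigma\subset\dots\subset\HH_s^\sigma$, with slopes $\nu_1>\dots>\nu_s$ and $s\le r$. Let $j$ be the first index with $\nu_j>\nu_{j+1}+m$, or $j=s$ if there is none. Then $\Hom(\HH_j^\sigma,(\E^\sigma/\HH_j^\sigma)(m))=0$, so $\HH_j$ is a subrepresentation and $\theta(\HH_j)\succeq0$. By \eqref{RR}, this bounds $\nu(\HH_j^\sigma)$ from above. Since $\nu_1\le\nu(\HH_j^\sigma)+rm$ and $\deg\E^\sigma$ is fixed, all the slopes lie in a fixed interval $[-C_3,C_3]$. By \eqref{RR} again, there is a constant $C_4>0$, independent of $(\E,f)$ and $\delta$, such that all non-zero $\F\subset\E$ satisfy
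\begin{equation}\label{two}
\theta(\F)\succeq-C_4x^{n-1},
\qquad\text{and}\qquad
\theta(\F)\preceq C_4x^{n-1}\ \text{ if }\ \nu_{\min}(\F^\sigma)\ge-C_3-rm.
\end{equation}
We assume $\delta\succ rC_4x^{n-1}$ and prove ii).

Suppose that $(\E,f)$ is (semi)stable and $(\eps,\tr(f))\neq0$. Let $\F_\bullet$ be a non-trivial filtration and $\mu:=\mu(\F_\bullet)$. If $\mu<0$, then by \eqref{shift} all the $\phi_j$ lower the filtration, which forces $\eps=0$ and $\tr(f)=0$. So $\mu\ge0$. If $\mu=0$, all the $\F_i$ are subrepresentations, and $\Theta=\sum\theta(\F_i)\,(\succeq)\,0$. If $\mu>0$, then $\F_i$ is a subrepresentation whenever $\F_i=\F_{i+\mu}$. The filtration has at most $r$ jumps, so this equality fails for at most $r\mu$ indices. By \eqref{two},
$$
\Theta(\F_\bullet)\succeq\mu\cdot(\delta-rC_4x^{n-1})\succ0.
$$

Conversely, suppose that $(\E,f,\eps)$ is $\delta$-(semi)stable. For a saturated subrepresentation $\F\neq0,\E$, the filtration $0\subset\F\subset\E$ has $\mu\le0$ by \eqref{shift}. Hence $\theta(\F)\,(\succeq)\,0$, and $(\E,f)$ is (semi)stable.

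Assume that $\eps=0$ and $\tr(f)=0$. Trivialize $\Oh_X(m)$ at the generic point. There, $\phi_1,\dots,\phi_k$ generate an algebra of $r\times r$ matrices over $K$, in which we do not include a unit. The spans of the products of at most $d$ factors grow strictly with $d$ until they stabilize, so the algebra is spanned by the products of at most $r^2$ factors. Thus all its elements have trace zero. Applying this to their powers shows that they are nilpotent. By \ref{nil}, all products of $r$ factors vanish.

Put $\F_i:=\E$ for $i\ge0$. For $i\le0$, let $\F_{i-1}$ be the saturation of the subsheaf generated by the images $f_e(\G_e\otimes\F_{i,t(e)})$. Then $\F_{-r}=0$, and $\mu(\F_\bullet)\le-1$ by \eqref{shift}. A sum of copies of $\F_i^\sigma(-m)$ maps generically onto $\F_{i-1}^\sigma$, so $\nu_{\min}$ drops by at most $m$ at each step. By \eqref{two}, $\Theta(\F_\bullet)\preceq rC_4x^{n-1}-\delta\prec0$. This contradiction proves ii).

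\subsubsection*{The Hitchin map}
On $Z'\times X$, traces are defined where $\E$ is locally free, and they extend by \ref{fam}~iii). So each coordinate of weight $d$ of $(\eps,\tr(f))$ is a section of $\Lambda^{\otimes d}$ on $Z'$. By ii), these sections have no common zero. They define an invariant morphism $Z'\to\mathbb H$, which descends to $\mathcal R$. This proves iii).

\subsubsection*{The closed orbits}
Consider the semistable representations with $\theta=0$ and arbitrary Hilbert polynomials. The saturation of a subrepresentation $\F$ is a subrepresentation, and $\theta$ is negative on torsion sheaves. Hence $\theta(\F)\succeq0$. If $\theta(\F)=0$, then $\F$ is saturated, and both $\F$ and the quotient are semistable. By induction on the rank, there are Jordan--H\"older filtrations, that is, filtrations whose non-zero factors are stable with $\theta=0$. Applied to kernels and images, the same remark shows that a non-zero homomorphism between such stable representations is an isomorphism. So the multiplicity of a stable $\mathcal S$ in a polystable $\E$ is $\dim\Hom(\mathcal S,\E)$.

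Let $(\E,f,\eps)$ be $\delta$-semistable, with a Jordan--H\"older filtration $\F_\bullet$. The Rees module $\bigoplus_i\F_i\,y^i$ is a flat family over ${\rm Spec}\,\C[y]$. Its fibres are $(\E,f)$ for $y\neq0$ and the graded object for $y=0$. The traces are constant, so with constant $\eps$ the family is $\delta$-semistable by ii). Framing it near $0$ shows that the closure of the orbit of $(\E,f,\eps)$ contains the graded object. In particular, closed orbits are polystable.

Conversely, let $z\in Z'$ be polystable, and let $z'$ lie in the closed orbit in $\overline{\Gamma z}$. Choose a homogeneous coordinate $\xi$ of $\mathbb H$ which is non-zero at their common image. (Over $\mathcal D$, take $\xi=\eps$.) The trivializations of $\Lambda$ with $\xi=1$ form a finite $\Gamma$-equivariant cover of $\{\xi\neq0\}\subset Z'$. Finite maps are closed, so $z$ and $z'$ have lifts $(\E,f,\eps)$ and $(\E',f',\eps')$ to this cover, with the second in the orbit closure of the first. Then $\eps'=\eps$. By \ref{fam}~i), the dimension of the space of homomorphisms from a fixed representation is upper semicontinuous in families. Thus every stable summand of $(\E,f)$ occurs in the polystable representation $(\E',f')$ with at least the same multiplicity. The ranks agree, so the two are isomorphic, and $\Gamma z$ is closed.

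The points of a good quotient correspond to the closed orbits. This proves iv). \qed

\section{Appendix: The standard results used}

\subsection{Boundedness}
\begin{Prop}\label{bdd}
{\rm i) (Le Potier, Simpson)} There is a constant $C_0$, depending only on $(X,\Oh_X(1))$ and $r$, such that the function $\psi(x):=\frac{g}{n!}\max\{x+C_0,0\}^n$ satisfies
$$
h^0(\F(l))\le\rk\F\cdot\psi(l+\nu(\F))
$$
for all $l$ and all slope semistable torsion free sheaves $\F$ of rank at most $r$.

{\rm ii) (Maruyama)} The torsion free sheaves with a given Hilbert polynomial and a given upper bound for $\nu_{\max}$, or equivalently a given lower bound for $\nu_{\min}$, form a bounded set.

{\rm iii) (Grothendieck)} Given a bounded set of torsion free sheaves, their saturated subsheaves of slope at least a given number form a bounded set.
\end{Prop}
See \cite[Corollary 1.7 and Theorem 1.1]{Si} and \cite[Theorems 3.3.1, 3.3.7, Lemma 1.7.9]{HL}. In a bounded set, there are finitely many Hilbert polynomials, and the determinants lie in finitely many components of $\Pic(X)$. All sufficiently high twists are globally generated and have no higher cohomology, uniformly over the set.

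\subsection{Families of sheaves}
\begin{Prop}\label{fam}
Let $\A$ and $\B$ be coherent sheaves on $S\times X$, with $\B$ flat over $S$.

{\rm i)} There is a coherent sheaf $\mathcal C$ on $S$ with linear isomorphisms $\Hom(\A_{S'},\B_{S'})\cong\Hom(\mathcal C_{S'},\Oh_{S'})$, natural in $S'\to S$. In particular, the vanishing of a homomorphism $\A\to\B$ defines a closed subscheme of $S$.

{\rm ii)} A homomorphism $\A\to\B$ is injective on all fibres if and only if it is injective with $S$-flat cokernel.

{\rm iii)} Suppose that the fibres of $\B$ are torsion free of rank $\rho$. The complement of the open set $\Omega$ on which $\B$ is locally free has codimension at least two in each fibre. Sections of vector bundles extend uniquely from $\Omega$ to $S\times X$. There is a line bundle $\det\B$ with a map $\bigwedge^\rho\B\to\det\B$ which is an isomorphism on $\Omega$, and both commute with base change.
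\end{Prop}
For i), see \cite[III, 7.7.8 and 7.7.9]{EGA}, and for ii), see \cite[Theorem 22.5]{Mat}. For iii), see \cite[Section 2.1]{HL}. The extension property holds because $\Oh_{S\times X}$ has depth at least two outside $\Omega$. We also use that relative Quot schemes are projective \cite[Theorem 2.2.4]{HL}, that the components of $\Pic(X)$ are projective and carry Poincar\'e bundles, and that proper monomorphisms are closed immersions \cite[IV, 18.12.6]{EGA}.

\subsection{Invariant theory and linear algebra}
\begin{Prop}[{\cite[Theorems 1.10 and 2.1]{GIT}}]\label{git}
Let a complex reductive group $G$ act on a projective scheme $Y$ with an ample linearization. Then $Y^{\rm ss}$ has a projective good quotient, an open subscheme of which is a geometric quotient of the stable locus. The quotient map restricts to a good quotient of any closed invariant subscheme of $Y^{\rm ss}$ onto a closed subscheme. A point is (semi)stable if and only if its weight is $(\ge)\,0$ for every non-trivial one parameter subgroup.
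\end{Prop}
Here ``stable'' means properly stable. The weight of a point $[x]$ of a projective space is the largest weight for which $x$ has a non-zero component, and weights add under tensor products of linearizations.

\begin{Prop}[Wedderburn]\label{nil}
If an algebra of $r\times r$ matrices over a field consists of nilpotent matrices, then any product of $r$ of its elements is zero.
\end{Prop}
This is also a special case of Engel's theorem.

\begin{thebibliography}{99}
\bibitem{AC} L.~\'Alvarez-C\'onsul, \emph{Some results on the moduli spaces of quiver bundles}, Geom. Dedicata 139 (2009), 99--120.
\bibitem{AG} L.~\'Alvarez-C\'onsul, O.~Garc\'ia-Prada, \emph{Hitchin--Kobayashi correspondence, quivers, and vortices}, Comm. Math. Phys. 238 (2003), 1--33.
\bibitem{AK} L.~\'Alvarez-C\'onsul, A.~King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007), 613--666.
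\bibitem{Be} N.~Beck, \emph{A generalization of principal bundles with a parabolic or level structure}, arXiv:1507.02867.
\bibitem{Gi} D.~Gieseker, \emph{On the moduli of vector bundles on an algebraic surface}, Ann. of Math. 106 (1977), 45--60.
\bibitem{GS} T.~G\'omez, I.~Sols, \emph{Stable tensors and moduli space of orthogonal sheaves}, arXiv:math/0103150.
\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III, IV, Publ. Math. IH\'ES 17 (1963), 32 (1967).
\bibitem{HHJ} D.~Halpern-Leistner, A.~Fernandez Herrero, T.~Jones, \emph{Moduli spaces of sheaves via affine Grassmannians}, arXiv:2107.02172.
\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{Ko} J.~Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.
\bibitem{Ma} M.~Maruyama, \emph{Moduli of stable sheaves} I, II, J. Math. Kyoto Univ. 17 (1977), 91--126; 18 (1978), 557--614.
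\bibitem{MS} M.~Maslovari\'c, H.~Sepp\"anen, \emph{Multi-Gieseker semistability and moduli of quiver sheaves}, arXiv:1710.00371.
\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{GIT} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.
\bibitem{Ni} N.~Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. 62 (1991), 275--300.
\bibitem{S1} A.~Schmitt, \emph{A universal construction for moduli spaces of decorated vector bundles over curves}, Transform. Groups 9 (2004), 167--209.
\bibitem{S2} A.~Schmitt, \emph{Moduli for decorated tuples of sheaves and representation spaces for quivers}, Proc. Indian Acad. Sci. Math. Sci. 115 (2005), 15--49. Numbering as in arXiv:math/0401173.
\bibitem{S3} A.~Schmitt, \emph{A remark on semistability of quiver bundles}, Eurasian Math. J. 3 (2012), no.~1, 110--138.
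\bibitem{Si} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety} I, Publ. Math. IH\'ES 79 (1994), 47--129.
\end{thebibliography}

\end{document}
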